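\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\swapnumbers
\newtheoremstyle{newplain}{5pt}{5pt}{\itshape}{}{\scshape}{. ---}{.5em}{}
\newtheoremstyle{newremark}{5pt}{5pt}{\rmfamily}{}{\scshape}{. ---}{.5em}{}
\theoremstyle{newplain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{newremark}
\newtheorem{Empty}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
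\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Upper density along a Lipschitzian field of planes]
{Upper density along a Lipschitzian field of planes:\\
a short proof of a theorem of Th. De Pauw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Borel set $A \subset \Rn$ and a Lipschitzian map $\bW_0 : A \to \bG(n,m)$,
we give an elementary one-page proof that
\begin{equation*}
\limsup_{r \to 0^+}
\frac{\calH^m\big(A \cap \bB(x,r) \cap (x+\bW_0(x))\big)}{\balpha(m)r^m} = 1
\end{equation*}
at $\calL^n$-almost every point $x$ of $A$. This contains De Pauw's theorem,
according to which the left hand side is at least $2^{-n}$. His nonparallel
Fubini theorem is recovered as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Foreword}

By Lebesgue's density theorem, a measurable set $A \subset \R^2$ fills most of
any small disk centered at a typical point $x \in A$. If the disk is replaced by
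a segment of a line $L(x)$ through $x$, this can fail completely. Nikod\'ym
\cite{NIK} constructed a set of full measure in the unit square, each point of
which lies on a line that meets the set nowhere else. Zygmund's conjecture
predicts that nothing of the kind happens when the direction of $L(x)$ is
Lipschitzian in $x$: a square summable function should then be, almost
everywhere, the limit of its averages over these segments. See \cite{BOU,LL} for
the background.

De Pauw \cite[Theorem 8.4]{DP} proved that a Borel set in $\Rn$ has upper density
at least $2^{-n}$, at almost all of its points, along any Lipschitzian field of
$m$-planes. His argument combines the coarea formula on two rectifiable fibered
spaces, a topological surjectivity argument, and a Vitali covering. Very
recently, Long \cite{LONG} has obtained the maximal inequality that settles
Zygmund's conjecture for lines in the plane and for hyperplanes, and Li and Zhang
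\cite{LZ} have treated higher codimension when $m \geq n-m$, under further
geometric hypotheses on the field.\footnote{We know \cite{LONG} only through the
account in \cite{LZ}, and have not been able to consult the related preprint
\cite{ZDH}.} These much deeper results give a true limit where they apply, but
they do not cover all the fields in De Pauw's theorem.

The work closest to ours is that of Assani \cite[\S 2.1 and \S 3]{ASSANI}. For a
Lipschitzian unit vector field $v$ on $\Rn$, he observed that
$x \mapsto x + sv(x)$ is bi-Lipschitzian when $s$ is small, and deduced that the
averages along $v$ converge in $L^p$ norm, $1 \leq p < \infty$. On passing to a
subsequence, his result already gives upper density $1$ along such a field.

We use the same observation, in a form which applies directly to planes and to
fields defined only on $A$. The outcome is De Pauw's theorem in every dimension
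and codimension, with the optimal constant.
{\it Along a Lipschitzian field of $m$-planes, a Borel set has upper density $1$
at almost all of its points.}
Apart from the basic properties of Lebesgue measure, the proof needs only
Fubini's theorem and the bound for the volume of a Lipschitzian image.

\section{Sketch of proof}

Write $\bW(x) = x + \bW_0(x)$, and let $P_x$ be the orthogonal projection onto
$\bW_0(x)$. The proof has two ingredients.

The first is to bound the complement from above, instead of bounding the set from
below as in \cite[\S 7]{DP}. Let $K \subset A$ be compact and $x \in K$. The part
of the disk $\bB(x,r) \cap \bW(x)$ that misses $K$ lies in the collar
$\{u : 0 < \dist(u,K) \leq r\}$, whose volume tends to $0$ with $r$. (This use of
compactness is familiar from the proof of Steinhaus' theorem in \cite{STR}.) It
is therefore enough to know that a set of small volume occupies, on average over
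$x$, a small fraction of the disk.

The second is to parametrize $\bW(x)$ redundantly, by
\begin{equation*}
h \mapsto x + P_x h, \qquad h \in \Rn .
\end{equation*}
For fixed $x$, this carries Lebesgue measure on a suitable cylinder to a multiple
of $\calH^m$ on the disk. For fixed small $h$, the point $x + P_xh$ depends on $x$
in a way that shrinks distances by a factor $2$ at most. Fubini's theorem turns
these two remarks into the required bound, \ref{upper}, and we obtain the
following, \ref{main}.

\begin{Theorem*}
Let $A \subset \Rn$ be a Borel set and let $\bW_0 : A \to \bG(n,m)$ be
Lipschitzian. At $\calL^n$-almost every $x \in A$,
\begin{equation*}
\limsup_{r \to 0^+}
\frac{\calH^m\big(A \cap \bB(x,r) \cap \bW(x)\big)}{\balpha(m)r^m} = 1 .
\end{equation*}
\end{Theorem*}

To reach this statement by adapting the argument of \cite{ASSANI}, one would
extend the field beyond $A$, localize, construct Lipschitzian frames of the
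planes, and approximate the indicator of $A$ by continuous functions. The collar
and the projections $P_x$ make all four steps unnecessary. Bounds at a single
radius, akin to \ref{upper}, are derived by other means in \cite[\S 6]{DP} and
\cite[\S 8]{LZ}; we use neither.

\section{Preliminaries}

\begin{Empty}[Notation]
Throughout, $1 \leq m \leq n-1$. We denote Lebesgue and Hausdorff outer measures
by $\calL^n$ and $\calH^m$, closed balls by $\bB(x,r)$, and the volume of the unit
ball of $\R^m$ by $\balpha(m)$. The distance between two members of the
Grassmannian $\bG(n,m)$ is the operator norm of the difference of their
orthogonal projections. Thus $\bW_0$ is $\Lambda$-Lipschitzian if
$\|P_x - P_{x'}\| \leq \Lambda|x-x'|$ on its domain. For $x$ in that domain,
$B \subset \Rn$, and $r>0$, we put
\begin{equation*}
\theta(B,x,r) =
\frac{\calH^m\big(B \cap \bB(x,r) \cap \bW(x)\big)}{\balpha(m)r^m} \in [0,1].
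\end{equation*}
\end{Empty}

\begin{Empty}[Two facts about volume]
\label{facts}
\leavevmode
\begin{enumerate}
\item {\it If $S \subset \Rn$ and $T : S \to \Rn$ satisfies
$|T(x)-T(x')| \geq \frac12|x-x'|$ on $S$, then
$\calL^n(S) \leq 2^n \calL^n(T(S))$.}
\item {\it If $W \in \bG(n,m)$, and $X \subset W$ and $Y \subset W^\perp$ are
Borel sets, then $\calL^n(X+Y) = \calH^m(X)\,\calH^{n-m}(Y)$.}
\end{enumerate}
For (1), the inverse of $T$ is $2$-Lipschitzian, so it multiplies
$\calH^n = \calL^n$ by at most $2^n$. Statement (2) is the product formula for
Lebesgue measure, in orthonormal coordinates adapted to $W$. The sum of the unit
balls of $W$ and $W^\perp$ contains the unit ball of $\Rn$, so (2) shows that
$\balpha(n) \leq \balpha(m)\balpha(n-m)$.
\end{Empty}

\section{Upper bound for the mean density}

\begin{Proposition}
\label{upper}
Let $K \subset \Rn$ be compact, let $\bW_0 : K \to \bG(n,m)$ be
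$\Lambda$-Lipschitzian, and let $r > 0$ satisfy $4\Lambda r \leq 1$. For every
Borel set $B \subset \Rn$, the function $\theta(B,\cdot,r)$ is Borel measurable on
$K$ and
\begin{equation*}
\int_K \theta(B,x,r)\, d\calL^n(x) \leq 4^n \calL^n(B).
\end{equation*}
\end{Proposition}

\begin{proof}
Since $(x,h) \mapsto P_xh$ is continuous, the set
\begin{equation*}
\Sigma = \big\{ (x,h) \in K \times \Rn :
|P_xh| \leq r,\ |h-P_xh| \leq r,\ x+P_xh \in B \big\}
\end{equation*}
is Borel. We measure its two families of sections.

Fix $x \in K$. The section $\{h : (x,h) \in \Sigma\}$ is $X+Y$, where
$X = (B \cap \bB(x,r) \cap \bW(x)) - x$ and $Y = \bB(0,r) \cap \bW_0(x)^\perp$. By
\ref{facts}(2), its measure is
$\balpha(m)\balpha(n-m)\,r^n\,\theta(B,x,r)$.

Fix $h \in \Rn$. The section $\{x : (x,h) \in \Sigma\}$ is empty unless
$|h| \leq 2r$. In that case the map $T_h(x) = x+P_xh$ sends it into $B$, and
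\begin{equation*}
|T_h(x)-T_h(x')| \geq |x-x'| - \Lambda|h|\,|x-x'| \geq \tfrac12|x-x'| .
\end{equation*}
By \ref{facts}(1), the section has measure at most $2^n\calL^n(B)$.

Fubini's theorem now gives both the measurability and the inequality
\begin{equation*}
\balpha(m)\balpha(n-m)\,r^n \int_K \theta(B,x,r)\,d\calL^n(x)
= \calL^{2n}(\Sigma) \leq \balpha(n)(2r)^n \cdot 2^n\calL^n(B).
\end{equation*}
We conclude because $\balpha(n) \leq \balpha(m)\balpha(n-m)$.
\end{proof}

\section{Proof of the theorems}

\begin{Theorem}
\label{main}
Let $A \subset \Rn$ be a Borel set and let $\bW_0 : A \to \bG(n,m)$ be
Lipschitzian. There are radii $r_j \to 0^+$ such that $\theta(A,x,r_j) \to 1$ for
$\calL^n$-almost every $x \in A$. In particular, at these points,
\begin{equation*}
\limsup_{r \to 0^+}
\frac{\calH^m\big(A \cap \bB(x,r) \cap \bW(x)\big)}{\balpha(m)r^m}
= 1 \geq \frac{1}{2^n} .
\end{equation*}
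\end{Theorem}

\begin{proof}
We may suppose $A \neq \emptyset$. Choose nonempty compact sets
$K_1 \subset K_2 \subset \dots \subset A$ that cover almost all of $A$. For each
$j$, the bounded Borel sets $\{u : 0 < \dist(u,K_j) \leq r\}$ decrease to
$\emptyset$ as $r$ decreases to $0$. Hence there is $0 < r_j \leq 1/j$ such that
\begin{equation*}
N_j = \{u \in \Rn : 0 < \dist(u,K_j) \leq r_j\}
\quad\text{satisfies}\quad \calL^n(N_j) \leq 2^{-j}.
\end{equation*}
Let $f_j = \theta(N_j,\cdot,r_j)$ on $K_j$, and $f_j = 0$ elsewhere. If
$\Lambda > 0$ is a Lipschitz constant for $\bW_0$, then \ref{upper} gives
$\int f_j\,d\calL^n \leq 4^n2^{-j}$ for all $j \geq 4\Lambda$. The sum of these
$f_j$ is thus summable, and so $f_j \to 0$ almost everywhere.

For $x \in K_j$ we have $\bB(x,r_j) \subset K_j \cup N_j \subset A \cup N_j$, and
therefore
\begin{equation*}
1 - f_j(x) \leq \theta(A,x,r_j) \leq 1 .
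\end{equation*}
Almost every $x \in A$ belongs to $K_j$ for all large $j$, and the theorem
follows.
\end{proof}

\begin{Remark}
The radii $r_j$ depend only on $A$, not on the field. The argument does not give
convergence along all radii, which is Zygmund's problem for indicator functions.
\end{Remark}

The proof of the density theorem is complete. For the sake of recovering the other
theorem of \cite{DP} in full, namely \cite[Theorem 8.1]{DP}, we add the
following.

\begin{Theorem}
Let $\bW_0 : S \to \bG(n,m)$ be Lipschitzian on a set $S \subset \Rn$. For a Borel
set $A \subset S$, these three conditions are equivalent:
\begin{enumerate}
\item $A$ is $\calL^n$-negligible;
\item $\calH^m(A \cap \bW(x)) = 0$ at $\calL^n$-almost every point $x$ of $A$;
\item $\calH^m(A \cap \bW(x)) = 0$ at $\calL^n$-almost every point $x$ of $S$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (3) implies (2). By \ref{main}, $\calH^m(A \cap \bW(x)) > 0$ for almost
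every $x \in A$, so (2) implies (1).

Assume (1). As (3) concerns whole planes, we must now allow large $h$. We borrow
from \cite[5.4(2)]{DP} the idea of viewing a Jacobian as a polynomial in the
parameter. Extend each entry of the matrix $P_x$ to a Lipschitzian function on
$\Rn$; the new matrices need not be projections. Put $T_h(x) = x + P_xh$ for all
$x,h \in \Rn$. By Rademacher's theorem, $x \mapsto P_x$ is differentiable on a
Borel set $G$ with negligible complement. The function $J(x,h) = \det DT_h(x)$ is
Borel measurable on $G \times \Rn$, is a polynomial in $h$, and satisfies
$J(x,0)=1$. Thus, for each $x \in G$, we have $J(x,h) \neq 0$ for almost every $h$.

The area formula \cite[3.2.3]{GMT} states that
$\int_E |\det DT|\,d\calL^n = \int \card(E \cap T^{-1}\{u\})\,d\calL^n(u)$ when
$T : \Rn \to \Rn$ is Lipschitzian and $E \subset \Rn$ is measurable. For each $h$,
it gives
\begin{equation*}
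\int_G \mathbf{1}_A(x+P_xh)\,|J(x,h)|\,d\calL^n(x)
= \int_A \card\big(G \cap T_h^{-1}\{u\}\big)\,d\calL^n(u) = 0 .
\end{equation*}
Integrating in $h$ and using Fubini's theorem, we find that
$\{h : x+P_xh \in A\}$ is $\calL^n$-negligible for almost every $x \in \Rn$. When
$x \in S$, this set is $\big((A \cap \bW(x))-x\big) + \bW_0(x)^\perp$, and (3)
follows from \ref{facts}(2).
\end{proof}

\end{document}
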